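\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{{D\mkern-11mu/\mkern2mu}}
\newcommand{\IR}{{\bf R}}
\newcommand{\capa}{\mathop{\rm cap}\nolimits}
\newcommand{\curl}{\vec\nabla\times}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\title{From One Dyon to Many:\\ Sharp Bounds on the Dirac Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Biedenharn approach gives the spectrum of a Dirac particle in the field of one self-dual dyon. We drop spherical symmetry and bound the first non-zero level, from both sides, for any number of dyons at arbitrary positions. The upper bound is optimal and is attained only by the unit dyon. The lower bound is asymptotically optimal. It is approached by spherical magnetic bags, and not by coincident centres.
\end{abstract}

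\tableofcontents

\section{Introduction}

Biedenharn \cite{Bied} solved the Dirac--Coulomb problem by passing to a second-order equation. As reviewed by Horv\'athy \cite{Hor}, the same idea yields the whole spectrum of a Dirac particle in the long-distance field of a BPS monopole, the `dyon' of \cite{DV,FHO} (see also \cite{MRV}). The solution rests on rotational symmetry, whereas self-dual monopoles can be placed anywhere. The multi-centre system was studied in \cite{KNO}. It separates for two centres \cite{KNO,BO}, and its zero modes are known for general positions \cite{Baal,CF,LP}. We know of no earlier bound on the non-zero levels which holds for all positions.

Take $N=2q$ unit monopoles at arbitrary, possibly coinciding, points, and let $v>0$ be the value of the Higgs field at infinity. We prove that the first positive eigenvalue of the Dirac operator satisfies
\begin{equation}
\boxed{\ \frac{\pi v}{(\sqrt q+\sqrt\pi)^2}\ \le\ E_1\ \le\ \frac{2\sqrt2}{3}\,v\ }
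\label{main}
\end{equation}
and that both sides are sharp, in the following sense.

$\bullet$ The upper bound is an equality only for $N=1$, and it cannot be lowered for any $N$ (Section \ref{upper}).

$\bullet$ The infimum over all positions is
\begin{equation}
\inf E_1=\frac{\pi v}{q}\Big(1+O(q^{-1/2})\Big),\qquad q\to\infty .
\label{inf}
\end{equation}
It is approached only if the centres become uniformly spread over a sphere of radius $q/v$ (Sections \ref{lower} and \ref{bags}).

The second point contrasts with the ordinary Dirac--Coulomb problem. There, for total charge at most $1$, the lowest level is smallest when the charge sits at one point. This conjecture of Esteban, Lewin and S\'er\'e \cite{ELS} was recently proved by Ammari and Qiu \cite{AQ}. Coincident dyons, however, have $E_1\sim v\sqrt{2/q}$, which exceeds (\ref{inf}) by an unbounded factor.

Section \ref{further} extends the lower bound to all smooth $SU(2)$ monopoles and to the higher levels, and adds an electrostatic Coulomb field.

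\section{The Biedenharn approach to a single dyon}

We first recall the spherical case \cite{Hor}. The electric charge is absorbed into the gauge field, $\vec\pi=\vec p-\vec A$, and the $\rho_i$ are Pauli matrices acting on the $2\times2$ blocks. The Dirac operator is
\begin{equation}
\D=\rho_1\,\vec\sigma\cdot\vec\pi+\rho_2\Phi
=\begin{pmatrix}&Q^\dagger\\ Q&\end{pmatrix},
\qquad Q=\vec\sigma\cdot\vec\pi+i\Phi .
\label{Dirac}
\end{equation}
For one dyon $\Phi=v-q/r$ and $\vec B=-\vec\nabla\Phi$. (In \cite{Hor} the unit of length is such that $v=q$.) With our signs the Biedenharn operator is
$$
\Gamma=-\Big(\vec\sigma\cdot(\vec x\times\vec\pi)+1-q\rho_3\,\frac{\vec\sigma\cdot\vec x}{r}\Big).
$$
Its square is $\vec J^{\,2}+\frac14$, where $\vec J$ is the total angular momentum, and
\begin{equation}
\D^2=-\Big(\partial_r+\frac1r\Big)^2+\frac{\Gamma(\Gamma+1)}{r^2}-\frac{2qv}{r}+v^2 .
\end{equation}
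Besides $2q$ zero modes, the bound states therefore have
\begin{equation}
E^2=v^2\Big(1-\frac{q^2}{p^2}\Big),\qquad p=q+1,\ q+2,\ \dots
\label{levels}
\end{equation}
The first positive level is
\begin{equation}
{\cal E}(q)=v\,\frac{\sqrt{2q+1}}{q+1},
\qquad\hbox{in particular}\qquad
{\cal E}(\tfrac12)=\frac{2\sqrt2}{3}\,v .
\label{one}
\end{equation}

\section{Several dyons}\label{several}

Now choose points $\vec a_1,\dots,\vec a_N$, repetitions being allowed, and put
\begin{equation}
V=\frac12\sum_{i=1}^N\frac1{r_i},\qquad r_i=|\vec x-\vec a_i|,
\qquad \Phi=v-V,\qquad \vec B=\vec\nabla V .
\end{equation}
The Dirac quantization condition holds, so $\vec A$ is a connection on a line bundle over $\IR^3$ with the centres removed. Self-duality, $\vec B=-\vec\nabla\Phi$, still removes the spin from one chiral sector:
\begin{equation}
QQ^\dagger=H_0\,1_2,\qquad H_0=\vec\pi^{\,2}+\Phi^2 .
\label{H0}
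\end{equation}

We define $Q^\dagger$ as the closure from smooth, compactly supported sections, and $Q$ as its adjoint. Then $\D$ is self-adjoint, and $H_0$ is the Friedrichs operator of the form
\begin{equation}
h[\psi]=\int\big(|\vec\pi\psi|^2+\Phi^2|\psi|^2\big)\,d^3x .
\end{equation}
Since $\Phi^2$ tends to $v^2$ at infinity and to $+\infty$ at the centres, the spectrum of $H_0$ below $v^2$ is discrete. We denote its min--max values by $E_1^2\le E_2^2\le\dots$. By chiral supersymmetry the non-zero eigenvalues of $\D$ in $(-v,v)$ are the numbers $\pm E_n$ with $E_n<v$. In particular
\begin{equation}
E_1^2=\inf_\psi\ h[\psi]/\|\psi\|^2 .
\end{equation}
A dilation $\vec a_i\to\lambda\vec a_i$, $v\to v/\lambda$ divides all levels by $\lambda$. Below, $c$ and $C$ denote positive constants.

\section{The largest gap}\label{upper}

We prove somewhat more than the upper half of (\ref{main}).

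\medskip
{\it Suppose that $2q_0$ of the centres sit at one point on the boundary of the convex hull of all centres, where $2q_0\in\{1,2,3,4\}$. Then}
\begin{equation}
E_1\le{\cal E}(q_0),\qquad\hbox{\it with equality only if }N=2q_0 .
\label{up}
\end{equation}
{\it The same holds for every $q_0$ if all centres lie on a half-line starting at that point.}
\medskip

The hypothesis can always be met with $q_0=\frac12$, which gives (\ref{main}). The second part shows that two dyons of any charges have a smaller gap than either of them alone.

\step{The trial state.}
Take the distinguished point as origin. Choose a unit vector $\vec e$ such that $\vec e\cdot\vec a_i\le0$ for all $i$. In the collinear case let the half-line point along $-\vec e$. We use cylindrical coordinates $(\varrho,\varphi,z)$ about $\vec e$, and write
$$
\vec\omega=\frac{\vec x}{r},\qquad \cos\theta=\vec e\cdot\vec\omega,\qquad
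\vec\omega_i=\frac{\vec x-\vec a_i}{r_i},\qquad z_i=\vec e\cdot(\vec x-\vec a_i).
$$
Introduce the weight
\begin{equation}
M=e^{2\chi}=\prod_{i=1}^N(r_i+z_i),
\qquad
\vec\nabla\chi=\frac12\sum_i\frac{\vec\omega_i+\vec e}{r_i+z_i}.
\label{M}
\end{equation}
Products of this kind are familiar from the construction of zero modes \cite{Baal,LP}. The function $M$ is locally Lipschitz, smooth away from the centres, and zero on the strings $\vec a_i-\IR_+\vec e$. Off the strings $\chi$ is harmonic and $\partial_z\chi=V$. Hence $\vec A=\vec\nabla\chi\times\vec e$ has curl $\vec\nabla V$; this is the Dirac-string gauge. It follows that
\begin{equation}
\vec A^{\,2}+V^2=|\vec\nabla\chi|^2,\qquad \Delta M=4|\vec\nabla\chi|^2M .
\label{ids}
\end{equation}

In this gauge consider the real function
\begin{equation}
\psi=\sqrt M\,e^{-kr},\qquad k=\frac{q_0}{q_0+1}\,v .
\end{equation}
For $N=2q_0$ it is a ground state of $H_0$. In general, let $d_i$ be the distance to the $i$-th string. Then $r_i+z_i\le2d_i^2/r_i$ and $|\vec\nabla\chi|\le\sum_i d_i^{-1}$. Thus $\psi/d_i$ is square integrable, and cutting off near the strings shows that $\psi$ lies in the form domain.

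By (\ref{ids}),
$$
|\vec\nabla\psi|^2+(\vec A^{\,2}+V^2)\psi^2=k^2\psi^2+\tfrac12\vec\nabla\cdot\big(e^{-2kr}\vec\nabla M\big),
$$
and the divergence integrates to zero. Let $\langle\,\cdot\,\rangle$ denote the average with weight $\psi^2$. From $\int\partial_z\psi^2=0$ we get $\langle V\rangle=k\langle\cos\theta\rangle$, so that
\begin{equation}
\frac{h[\psi]}{\|\psi\|^2}=v^2+k^2-2v\langle V\rangle=v^2+k^2-2vk\,\langle\cos\theta\rangle .
\end{equation}
Since ${\cal E}(q_0)^2=v^2-k^2$, it remains to prove that
\begin{equation}
\langle\cos\theta\rangle>\frac{q_0}{q_0+1}\qquad\hbox{if}\quad N>2q_0 .
\label{cos}
\end{equation}

\step{The other centres push the state upwards.}
Scale so that $2k=1$. Split $M=M_0M_1$, where $M_0=(r+z)^{2q_0}$ and $M_1$ contains the other $N-2q_0$ factors. The vector field
\begin{equation}
\vec Y=\curl\big(M_0\,\vec e\times\vec x\big)=2M_0\big[(q_0+1)\,\vec e-q_0\,\vec\omega\big]
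\end{equation}
is divergence-free. Therefore
\begin{equation}
S\equiv2M_0e^{-r}\big[(q_0+1)\cos\theta-q_0\big]=-\vec\nabla\cdot\big(e^{-r}\vec Y\big),
\end{equation}
and (\ref{cos}) amounts to the positivity of
\begin{equation}
I=\int S\,M_1\,d^3x=\int e^{-r}\,\vec Y\cdot\vec\nabla M_1\,d^3x .
\label{I}
\end{equation}
By (\ref{M}), $\vec\nabla M_1$ is a combination of the vectors $\vec\omega_i+\vec e$ with positive coefficients, almost everywhere.

In the collinear case $\vec e\cdot\vec\omega_i\ge\cos\theta$. This gives
$\vec Y\cdot(\vec\omega_i+\vec e)\ge2M_0(1+\vec e\cdot\vec\omega_i)$, and so $I>0$.

In the general case the last integrand in (\ref{I}) may change sign. We do know two things, however. First, $\partial_zM_1>0$ almost everywhere. Second, for $z>0$ we have $\vec e\cdot\vec\omega_i>0$, so $\vec\nabla M_1$ lies in the convex cone ${\cal C}$ of vectors which make an angle of at most $45^\circ$ with $\vec e$. Any two vectors of ${\cal C}$ have a non-negative scalar product. We therefore change $e^{-r}\vec Y$ by a curl, so that it becomes vertical for $z<0$ and lies in ${\cal C}$ for $z>0$.

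For $z\le0$ define $F$ by
\begin{equation}
M_0F=\int_{-\infty}^ze^{-r}\,\partial_zM_0\,dz
=2q_0\int_0^{r+z}s^{2q_0-1}\,e^{-(s+\varrho^2/s)/2}\,ds .
\label{Flow}
\end{equation}
The second form comes from the substitution $s=r+z$ at fixed $\varrho$. On the plane $z=0$ it gives $F=g(\varrho)$, where
\begin{equation}
g(\tau)=2q_0\int_0^1s^{2q_0-1}\,e^{-\tau(s+1/s)/2}\,ds .
\end{equation}
This function satisfies
\begin{equation}
0<g(\tau)\le e^{-\tau},\qquad 0<-\tau g'(\tau)\le Ce^{-\tau/2}.
\label{g}
\end{equation}
For $z\ge0$ we set
\begin{equation}
F=g(\varrho+z).
\end{equation}
By (\ref{Flow}) and (\ref{g}), the field $FM_0\,\vec e\times\vec x$ is continuous, and both it and its first derivatives are bounded and decay exponentially. Its curl is thus orthogonal to $\vec\nabla M_1$, and
\begin{equation}
I=\int\vec X\cdot\vec\nabla M_1\,d^3x,
\qquad
\vec X=e^{-r}\vec Y-\curl\big(FM_0\,\vec e\times\vec x\big).
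\end{equation}

$\bullet$ For $z<0$, the component $X_\varphi$ vanishes, and so does
$$
X_\varrho=-\varrho\,e^{-r}\partial_zM_0+\varrho\,\partial_z(M_0F),
$$
by (\ref{Flow}). Hence $\partial_zX_z=\vec\nabla\cdot\vec X=-S>0$. As $X_z\to0$ for $z\to-\infty$, we get $X_z>0$. Thus $\vec X\cdot\vec\nabla M_1>0$ almost everywhere in this half-space.

$\bullet$ For $z>0$ we have $\vec\nabla F=g'\,(\vec e_\varrho+\vec e)$, and therefore
\begin{equation}
\vec X=\big(e^{-r}-g(\varrho+z)\big)\,\vec Y-g'(\varrho+z)\,\varrho M_0\,(\vec e-\vec e_\varrho).
\end{equation}
Both coefficients are non-negative, by (\ref{g}) and $r\le\varrho+z$. The vector $\vec e-\vec e_\varrho$ lies in ${\cal C}$. So does $\vec Y$, because
$$
q_0(\sin\theta+\cos\theta)\le\sqrt2\,q_0\le q_0+1\qquad\hbox{for}\quad q_0\le2 .
$$
Thus $\vec X\cdot\vec\nabla M_1\ge0$.

\medskip
We conclude that $I>0$, which proves (\ref{up}).

\step{Optimality.}
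Fix $N$ distinct points and dilate them by a large factor $d$, keeping $v$ fixed. Choose a partition of unity $\sum_{i=0}^N\eta_i^2=1$ with $|\vec\nabla\eta_i|\le C/d$. For $i\ge1$, let $\eta_i$ equal $1$ on $r_i<cd$ and vanish on $r_i>2cd$, with $c$ small. Then
$$
h[\psi]\ge\sum_ih[\eta_i\psi]-Cd^{-2}\|\psi\|^2 .
$$
On the support of $\eta_0$ we have $V\le C/d$. On the support of $\eta_i$, the other centres contribute $O(1/d)$ to $V$ and, in a suitable gauge, to $\vec A$. Hence
$$
h[\eta_i\psi]^{1/2}\ge\big({\cal E}(\tfrac12)-C/d\big)\,\|\eta_i\psi\|
$$
for all $i$, and $E_1\to{\cal E}(\frac12)$ as $d\to\infty$. The right-hand side of (\ref{main}) is therefore the supremum of $E_1$ for every $N$.

\section{The smallest gap}\label{lower}

The lower bound combines two classical tools. The region where $\Phi$ is small has limited capacity, and the particle pays kinetic energy for being confined to it.

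\step{The size of the well.}
Normalize the Newtonian capacity so that a ball of radius $R$ has capacity $R$. The function $V$ is the potential of a positive measure $\mu$ of mass $q$. For $\tau>0$ let $\nu$ be the equilibrium measure of the compact set $K_\tau=\{V\ge\tau\}$. Its mass is $\capa K_\tau$, and its potential $U^\nu$ is at most $1$. Thus
$$
\tau\capa K_\tau\le\int V\,d\nu=\int U^\nu\,d\mu\le q .
$$
The Poincar\'e--Szeg\H{o} inequality, $|K|\le\frac{4\pi}3(\capa K)^3$ \cite{LL}, now gives
\begin{equation}
\capa K_\tau\le\frac q\tau,\qquad |K_\tau|\le\frac{4\pi}{3}\Big(\frac q\tau\Big)^3 .
\label{vol}
\end{equation}

\step{The cost of confinement.}
Suppose that $\Phi^2\ge\kappa^2$ outside a set of volume at most $4\pi R^3/3$. We claim that
\begin{equation}
E_1\ge\min\Big\{\kappa,\ \frac{\pi}{R+\pi/(2\kappa)}\Big\}.
\label{well}
\end{equation}
Let $u$ be the symmetric decreasing rearrangement of $|\psi|$. The diamagnetic inequality $|\vec\nabla|\psi||\le|\vec\pi\psi|$ and the rearrangement inequalities \cite{LL} yield
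$$
h[\psi]\ge\int|\vec\nabla u|^2+\kappa^2\int_{r>R}u^2 .
$$
So $E_1^2$ is at least the bottom $\epsilon^2$ of the spectrum of a spherical square well of radius $R$ and height $\kappa^2$. Either $\epsilon=\kappa$, or there is a bound state. In the latter case the matching condition at $r=R$ reads
$$
\epsilon R=\pi-\arcsin\frac\epsilon\kappa\ \ge\ \pi-\frac{\pi\epsilon}{2\kappa}.
$$
This proves (\ref{well}).

\medskip
Now take $\tau=v/(1+\delta)$ with $\delta=\sqrt{\pi/(2q)}$. By (\ref{vol}) we may use (\ref{well}) with $R=q(1+\delta)/v$ and $\kappa=v\delta/(1+\delta)$. Since $\pi/(2\delta)=q\delta$, the result is
$$
E_1\ge\frac{\pi v}{q}\,\min\Big\{\frac1{2\delta(1+\delta)},\ \frac1{(1+\delta)^2}\Big\}.
$$
Both denominators are at most $(1+\sqrt2\,\delta)^2=(\sqrt q+\sqrt\pi)^2/q$. Hence
\begin{equation}
E_1\ge\frac{\pi v}{(\sqrt q+\sqrt\pi)^2},
\label{low}
\end{equation}
and the proof of (\ref{main}) is complete.

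\section{Magnetic bags}\label{bags}

The bound (\ref{low}) ignores the magnetic field. It can be approached only if both $\vec B$ and $\Phi$ nearly vanish in a large region. This is the magnetic bag proposed by Bolognesi \cite{Bol} and studied in \cite{LW,Tau}. The cancellation must be very accurate: an error of order $v/q$ in $\Phi$ can already change the constant $\pi$. Throughout this section we scale so that $v=q$, the bag radius $q/v$ being then $1$. Constants do not depend on $N$.

\step{The construction.}
A spherical $t$-design is a finite set on the unit sphere over which every spherical harmonic of degree $1,\dots,t$ sums to zero. Korevaar and Meyers \cite{KM} observed that such sets make very good Faraday cages. By a theorem of Bondarenko, Radchenko and Viazovska \cite{BRV}, there are constants $C_0,c_0>0$ such that for every $N>C_0t^2$ some $t$-design of $N$ points satisfies
\begin{equation}
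|\vec a_i-\vec a_j|\ge c_0N^{-1/2}\qquad(i\ne j).
\label{sep}
\end{equation}
We place the centres on such a design, with $t=\lfloor c\sqrt N\rfloor$ and $N$ large.

For $r<1$ the Legendre expansion of $V$ starts with the constant $q$, which cancels $v$. Thus
\begin{equation}
\Phi=-\sum_{l>t}f_l,\qquad f_l=\frac{r^l}2\sum_iP_l(\vec\omega\cdot\vec a_i).
\label{exp}
\end{equation}
Each $f_l$ is a harmonic polynomial of degree $l$, so $\curl(\vec\nabla f_l\times\vec x)=(l+1)\vec\nabla f_l$. Inside the bag we may therefore use the gauge
\begin{equation}
\vec A=\sum_{l>t}\frac{\vec\nabla f_l\times\vec x}{l+1}.
\label{gauge}
\end{equation}

Let a bar denote the mean over the sphere of radius $r$. Different $l$ are orthogonal, both in (\ref{exp}) and in (\ref{gauge}), and $\overline{|\vec\nabla f_l\times\vec x|^2}=l(l+1)\overline{f_l^2}$. The addition theorem then gives
\begin{equation}
\overline{\vec A^{\,2}}\le\overline{\Phi^2}=q^2\sum_{l>t}\frac{b_l\,r^{2l}}{2l+1},
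\qquad
b_l=\frac1{N^2}\sum_{i,j}P_l(\vec a_i\cdot\vec a_j)\ge0 .
\label{mean}
\end{equation}

To estimate the $b_l$, put $R=1-N^{-1/2}$ and use the Poisson kernel:
\begin{equation}
\sum_{l\ge0}(2l+1)R^lb_l=\frac1{N^2}\sum_{i,j}\frac{1-R^2}{\big[(1-R)^2+R\,|\vec a_i-\vec a_j|^2\big]^{3/2}}\le C .
\label{Poisson}
\end{equation}
Indeed, by (\ref{sep}) at most $Cs^2$ centres lie within a distance $sN^{-1/2}$ of $\vec a_i$, for $s\ge1$. Summing over dyadic values of $s$ bounds each sum over $j$ by $CN$.

For $r\le R$ we deduce from (\ref{mean}) and (\ref{Poisson}) that
\begin{equation}
\overline{\vec A^{\,2}}+\overline{\Phi^2}\le C\,\frac{q^2}{t^2}\Big(\frac{r^2}{R}\Big)^t\le C\,q\,r^{2t},
\end{equation}
since $t^2\ge cq$ and $R^{-t}\le C$.

Take $\psi=r^{-1}\sin(\pi r/R)$ for $r<R$, and $\psi=0$ elsewhere. It is real, its norm is bounded below, and $r|\psi|\le C(1-r)$. Hence
\begin{equation}
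E_1^2\le\frac{\pi^2}{R^2}+Cq\int_0^1r^{2t}(1-r)^2\,dr
\le\frac{\pi^2}{R^2}+\frac{Cq}{t^3}\le\pi^2+\frac C{\sqrt q}.
\end{equation}
Restoring $v$ and combining with (\ref{low}), we obtain (\ref{inf}).

\step{The spectrum of the bag.}
Let $j_1^2\le j_2^2\le\dots$ be the Dirichlet eigenvalues of the open unit ball ${\cal B}$. The $j_n$ are the positive zeros of the Bessel functions $J_{l+1/2}$, counted $2l+1$ times. For the configurations above and each fixed $n$,
\begin{equation}
\frac qv\,E_n\longrightarrow j_n\qquad(N\to\infty).
\label{Dirichlet}
\end{equation}
The Coulomb series (\ref{levels}) is thus replaced by the spectrum of a cavity.

To see this, note that $|f_l|\le qr^l$ and $|\vec\nabla f_l|\le qlr^{l-1}$. So $\Phi$ and $\vec A$ tend to zero uniformly on every ball $r\le R<1$, with $R$ now fixed. Trial functions supported in such balls give $\limsup E_n\le j_n$. The exterior expansion gives $|V-q/r|\le q\sum_{l>t}r^{-l-1}$, so that $\Phi\to\infty$ uniformly on every region $r\ge R>1$.

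Let $\psi_1,\dots,\psi_n$ be the first $n$ orthonormal eigenfunctions. Their mass in $r\ge R>1$ tends to zero. The $|\psi_k|$ are bounded in $H^1(\IR^3)$, so by Sobolev's inequality their mass in a thin shell about $r=1$ is uniformly small. Along a subsequence the $\psi_k$ therefore converge, in $L^2({\cal B})$ and weakly in $H^1_{\rm loc}({\cal B})$, to orthonormal functions $u_k\in H^1({\cal B})$. Moreover $|u_k|$, extended by zero, lies in $H^1(\IR^3)$, whence $u_k\in H^1_0({\cal B})$. By lower semicontinuity, the Dirichlet quotient on the span of the $u_k$ is at most $\liminf E_n^2$. The min--max principle gives $j_n\le\liminf E_n$, and (\ref{Dirichlet}) follows.

\step{Only spherical bags are optimal.}
{\it Consider any sequence of configurations with $v=q\to\infty$ and $E_1\to\pi$. After suitable translations, the measures $\mu_N=N^{-1}\sum_i\delta_{\vec a_i}$ converge weakly to the uniform measure on the unit sphere.}

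Let $U=V/q$ be the potential of $\mu_N$, put $\delta=q^{-1/4}$, and consider the open sets
$$
\Omega'=\{|U-1|<\delta\}\ \subset\ \Omega=\{U>1-\delta\}.
$$
Outside $\Omega'$ we have $|\Phi|\ge q^{3/4}$. Then (\ref{well}) and $E_1\to\pi$ force $\liminf|\Omega'|\ge4\pi/3$. On the other hand $\capa\overline\Omega\le(1-\delta)^{-1}$, by (\ref{vol}). So both volumes tend to $4\pi/3$, and the capacity of $\overline\Omega$ tends to $1$.

The quantitative isocapacitary inequality \cite{DMM} states that an open set $\Omega$ of volume $4\pi/3$ satisfies
$$
\capa\overline\Omega-1\ge c\,\inf_{\vec y}\,|\Omega\,\triangle\,({\cal B}+\vec y)|^2 .
$$
We apply it after a dilation whose ratio tends to $1$. Up to translations, $|\Omega\triangle{\cal B}|\to0$, and so $|\Omega'\triangle{\cal B}|\to0$. Thus $U\to1$ in measure on ${\cal B}$. As $U$ is bounded in $L^2({\cal B})$, the convergence also holds in $L^1({\cal B})$.

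Any vague limit $\mu$ of the $\mu_N$ consequently has mass at most $1$, and potential equal to $1$ in ${\cal B}$. It has no mass in ${\cal B}$, and at the origin we find $\int|\vec y|^{-1}d\mu=1$. So $\mu$ is a probability measure on the unit sphere. Its interior potential being constant, all its multipole moments of positive degree vanish. Hence it is uniform, as claimed.

\section{Further applications}\label{further}

\step{Smooth monopoles.}
Let $(\vec A,\phi)$ be any smooth $SU(2)$ BPS monopole of charge $N=2q$, acting on a doublet. The Higgs field $\phi$ is a hermitian matrix with eigenvalues $\pm|\phi|$. We allow a bare mass, $\Phi=\phi+m$, with $|m|<v$. The Bogomolny equation again gives (\ref{H0}).

It is known \cite{JT,Tau} that $|\phi|$ is subharmonic and that $|\phi|=v-q/r+o(1/r)$ at infinity. By the Riesz representation theorem, $V=v-|\phi|$ is then the potential of a positive measure of mass $q$. So (\ref{vol}) holds; a bound of this type for balls is Theorem 1.2 of Taubes \cite{Tau}. Since $\Phi^2\ge(v-|m|-V)^2$, Section \ref{lower} applies with $v-|m|$ in place of $v$. Throughout the moduli space, therefore,
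\begin{equation}
E_1\ge\frac{\pi\,(v-|m|)}{(\sqrt q+\sqrt\pi)^2}.
\end{equation}
We have not proved that this bound is sharp among smooth monopoles.

\step{The higher levels.}
We return to the abelian case. The semigroup of $\vec\pi^{\,2}$ is dominated by that of the free Laplacian. Under this condition the Cwikel--Lieb--Rozenblum bound holds \cite{RS,Fra}: for $W\ge0$, the operator $\vec\pi^{\,2}-W$ has at most $C\int W^{3/2}$ negative eigenvalues, with a universal $C$. Take $W=(E^2-\Phi^2)_+$ with $0<E<v$. By (\ref{vol}),
\begin{align*}
\int W^{3/2}d^3x&=3\int_0^Es\sqrt{E^2-s^2}\;\big|\{|\Phi|<s\}\big|\,ds\\
&\le4\pi q^3\int_0^E\frac{s\sqrt{E^2-s^2}}{(v-s)^3}\,ds
\le\frac{C\,(qE)^3}{(v^2-E^2)^{3/2}} .
\end{align*}
For the last step put $s=Ey$ and use $2(1-yE/v)\ge(1-y)+(1-E/v)$. It follows that, for all $n$ and all configurations,
\begin{equation}
E_n^2\ge\frac{v^2}{1+Cq^2n^{-2/3}} .
\end{equation}
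Up to the value of $C$ this is correct at both ends of the spectrum. For fixed $n$ and large $q$ it agrees with (\ref{Dirichlet}), as $j_n$ is of order $n^{1/3}$. For fixed $q$ and large $n$ it agrees with (\ref{levels}), where $p^3\sim3n$.

\step{Electrically charged centres.}
A particle of mass $m>0$ near $N$ BPS dyons of equal electric charge also feels an electrostatic Coulomb potential. Its Hamiltonian is
\begin{equation}
{\cal H}=\rho_1\,\vec\sigma\cdot\vec\pi+\rho_3\,(m-V\cosh\vartheta)-V\sinh\vartheta ,
\end{equation}
where $\vartheta$ is a real constant. Comparing the diagonal blocks, one finds
\begin{equation}
{\cal H}-E=e^{\vartheta\rho_3/2}\big[\rho_1\,\vec\sigma\cdot\vec\pi+\rho_3(v-V)-\epsilon\big]\,e^{\vartheta\rho_3/2},
\label{boost}
\end{equation}
with $v=m\cosh\vartheta+E\sinh\vartheta$ and $\epsilon=m\sinh\vartheta+E\cosh\vartheta$. A constant rotation of the $\rho$-matrices turns the bracket into $\D-\epsilon$, and we use (\ref{boost}) to fix the domain of ${\cal H}$.

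For $|E|<m$ we have $v>0$, and the ratio
$$
\xi(E)=\frac\epsilon v=\frac{E+m\tanh\vartheta}{m+E\tanh\vartheta}
$$
increases from $-1$ to $1$. By (\ref{boost}), $E$ is an eigenvalue of ${\cal H}$ exactly when $\xi v$ is an eigenvalue of $\D$. The zero modes of $\D$ give $E=-m\tanh\vartheta$. By (\ref{main}), every other level in $(-m,m)$ satisfies
\begin{equation}
|\xi(E)|\ge\frac{\pi}{(\sqrt q+\sqrt\pi)^2}.
\end{equation}
Finally, $E_1$ depends continuously on $v$, because changing $v$ to $v'$ changes $h[\psi]^{1/2}$ by at most $|v-v'|\,\|\psi\|$. By (\ref{main}), the difference $\xi-E_1/v$ is negative at $\xi=0$ and non-negative at $\xi=2\sqrt2/3$. Wherever the centres are, ${\cal H}$ therefore has a level with $0<\xi(E)\le2\sqrt2/3$.

\end{document}
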